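\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\aess}{\alpha_{\mathrm{ess}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mult}{mult}

\title{Best rational approximations to a general point\\ of a split toric variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove McKinnon's conjecture on curves of best approximation for smooth projective split toric varieties and for weighted projective spaces. Counterexamples exist over every number field, at every complex place and at a set of finite places of density one. The smallest ones that we construct have dimension four. The conjecture fails at every rational point of the open orbit, and it still fails if curves are replaced by arbitrary subvarieties of codimension two.
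\end{abstract}

\section{Introduction}

A conjecture of McKinnon \cite{Mc} predicts that a rational point lying on a rational curve is best approximated along a curve. It is known, for instance, for split rational surfaces of Picard rank at most four \cite{Mc} and for split cubic surfaces \cite{MR2}. In higher dimension, split toric varieties have been the main test case. Huang \cite{Hu} proved the conjecture on the open orbit of a smooth projective split toric variety whose pseudo-effective cone is simplicial. Assuming Vojta's conjecture, McKinnon and Satriano \cite{MS} proved it for all smooth split toric surfaces, and showed in every dimension that some rational curve does at least as well as any Zariski dense sequence. Monahan and Satriano \cite{MoS} pursued this approach for horospherical varieties.

As pointed out in \cite{MS}, even Vojta's conjecture leaves open the possibility that a subvariety of intermediate dimension does better than every curve. We show unconditionally that this happens, so that the toric case of the conjecture is false.

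\subsection{Notation and conventions}

\subsubsection{Heights and distance}

We fix a number field $k$, a place $v$ of $k$ and an embedding $\bar k\subset\overline{k_v}$. For each place $w$ let $\|\cdot\|_w$ be the modulus of the local field $k_w$, so that the product formula holds. We extend $\|\cdot\|_v$ to $\overline{k_v}$. For a vector $y$ we put $\|y\|_w=\max_i\|y_i\|_w$. The height on $\PP^r(k)$ is $H(y)=\prod_w\|y\|_w$.

Let $X$ be a variety over $k$ and $Q\in X(k_v)$ a smooth point, with local parameters $u_1,\dots,u_n$. For $x\in X(k_v)$ near $Q$ we put
\[
d(Q,x)=\max_i\|u_i(x)\|_v .
\]
Up to bounded factors, this is independent of the parameters and agrees with the distance of \cite[\S2]{MR1}. In the same sense it is preserved by morphisms that are \'etale at $Q$.

\subsubsection{Approximation constants}

Suppose that $X$ is projective, and let $H_L$ be a height attached to an ample line bundle $L$. By a \emph{sequence approximating $Q$} we mean a sequence $(x_\nu)$ of distinct points of $X(k)\setminus\{Q\}$ that converges to $Q$ in $X(k_v)$.

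\begin{defi}[see \cite{Mc,MR1,Hu}]
The \emph{constant} of such a sequence is
\[
\inf\{\gamma : d(Q,x_\nu)^\gamma H_L(x_\nu)\text{ is bounded}\}
=\limsup_{\nu\to\infty}\frac{\log H_L(x_\nu)}{-\log d(Q,x_\nu)}.
\]
For a locally closed subset $Z\subset X$, let $\alpha(Q,Z)$ be the infimum of the constants of the sequences contained in $Z$. We write
\[
\alpha=\alpha(Q,X),\qquad
\alpha_j=\inf_{\dim Z\leqslant j}\alpha(Q,Z),\qquad
\aess=\sup_{U\text{ dense open}}\alpha(Q,U).
\]
\end{defi}

Thus $\alpha_1\geqslant\alpha_2\geqslant\dots\geqslant\alpha_{\dim X}=\alpha$. The constant does not increase on passing to a subsequence. We may therefore extract subsequences freely when proving lower bounds.

\subsubsection{The problem}

We quote the conjecture in the form given in \cite{MS}.

\begin{conj}[{\cite[Conjecture 2.7]{Mc}}]\label{conj}
If $Q\in X(k)$ lies on a rational curve defined over $k$, then there is a curve $C\subset X$ with $\alpha(Q,C)=\alpha$.
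\end{conj}

In particular it predicts $\alpha_1=\alpha$. If $X$ is a split toric variety with torus $T$, every $Q\in T(k)$ satisfies the hypothesis. By translation, the constants above are then the same for all $Q\in T(k)$, and it is enough to study the neutral element $e$.

Let $\ell\geqslant5$ be a prime. The group scheme $\mu_\ell$ acts on $\PP^{\ell-1}$ by
\[
\zeta\cdot[y_0:y_1:\dots:y_{\ell-1}]=[y_0:\zeta y_1:\dots:\zeta^{\ell-1}y_{\ell-1}].
\]
The quotient $X_\ell=\PP^{\ell-1}/\mu_\ell$ is a split toric Fano variety of Picard rank one. Its singularities are $\ell$ points of type $\frac1\ell(1,2,\dots,\ell-1)$, which are Gorenstein and terminal. Its approximation constants depend on $k$ and $v$ through the integer
\[
s=[\,k(\mu_\ell(k_v)):k\,]\leqslant\ell-1 .
\]

\begin{theo}\label{th:const}
On $X_\ell$, for the anticanonical bundle and at any rational point of the open orbit, the following hold.
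\begin{enumerate}
\item[(a)] We have $\aess=\ell-1$.
\item[(b)] If $s=1$, then $\alpha=\ell-1$. If $s\geqslant2$, then $\alpha=\ell-\ell/s$, and this value is attained on a subvariety of dimension $s-1$.
\item[(c)] If $s\neq2$, then $\alpha_1=\ell-1$, and this value is attained on a curve.
\item[(d)] If $s\geqslant3$, then
\[
\alpha_{s-2}\geqslant\min\Bigl(\ell-1,\ \ell-\frac{\ell(s-2)}{(s-1)^2}\Bigr)>\alpha .
\]
\end{enumerate}
Hence Conjecture \ref{conj} holds at these points if and only if $s\leqslant2$.
\end{theo}

For example, let $\ell=5$, and take either $k=\QQ(i)$ with its infinite place or $k=\QQ$ with $v=11$. Then $s=4$, and on the fourfold $X_5$ we have
\[
\alpha=\alpha_3=\frac{15}{4},\qquad \alpha_2\geqslant\frac{35}{9},\qquad \alpha_1=\aess=4 .
\]

\subsection{The main theorem}

The singularities of $X_\ell$ play no part in this failure.

\begin{theo}\label{th:main}
Suppose that $s\geqslant3$, and let $n\geqslant\ell-1$. There are a smooth projective split toric variety $X$ of dimension $n$ over $k$ and an ample line bundle on $X$ such that, at every rational point of the open orbit,
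\[
\alpha<\alpha_{s-2}\leqslant\alpha_1 .
\]
One can require $X$ to admit a birational toric morphism to any given projective split toric variety of dimension $n$.
\end{theo}

\begin{coro}\label{cor}
Let $\ell\geqslant5$ be a prime that is unramified in $k$. Suppose that $v$ is complex, or that $v$ is finite and the cardinality of its residue field is $1$ modulo $\ell$. Then there is a polarised smooth projective split toric variety of dimension $n=\ell-1$ with $\alpha<\alpha_{n-2}$ at every rational point of the open orbit.

For any $k$, such a prime $\ell$ exists for every complex place and for a set of finite places of density one.
\end{coro}

Under Vojta's conjecture, the codimension two in this statement cannot be replaced by codimension one; see \S\ref{ss:remark}. Weighted projective spaces are treated in Theorem \ref{th:wps}. Our results leave open the toric case at real places, at the finite places where $s\leqslant2$ for every $\ell$, and in dimension at most three.

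\subsection{The methods of proof}

The circulant determinant is an anticanonical section on $X_\ell$ that vanishes to order $\ell-1$ at $e$. By Liouville's argument, as in \cite{MR2}, a sequence of constant less than $\ell-1$ eventually lies on its zero locus. Rational points of that locus turn out to lift to rational points of $\PP^{\ell-1}$. There they approximate a point of degree at most $s$ over $k$. The use of unramified covers to study approximation constants is due to McKinnon and Roth \cite[\S8]{MR1}.

Dirichlet's theorem then supplies the good sequences. To show that they do not lie on smaller subvarieties, we apply the Cremona transformation. It converts approximation of a point into approximation of a hyperplane, for which the Subspace Theorem gives a bound that depends only on the dimension of the subvariety. This is done in \S\ref{s:tools}, and Theorem \ref{th:const} follows in \S\ref{s:const}. The gap obtained is uniform over all subvarieties, so it survives a small change of the polytope. This gives Theorem \ref{th:main} in \S\ref{s:smooth}.

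\section{Tools: the Subspace Theorem and the Cremona transformation}\label{s:tools}

\subsection{Approximating a hyperplane}

We use the following case of the Subspace Theorem \cite[Theorem 7.2.2]{BG}. Let $g_1,\dots,g_h$ be linearly independent linear forms in $h$ variables over $\bar k$, and let $\varepsilon>0$. Then the points $x\in\PP^{h-1}(k)$ with
\begin{equation}\label{eq:subspace}
\prod_{u=1}^h\frac{\|g_u(x)\|_v}{\|x\|_v}\ll H(x)^{-h-\varepsilon}
\end{equation}
lie in finitely many hyperplanes.

The next lemma is a special case of results of Faltings and W\"ustholz \cite{FW} and of Evertse and Ferretti \cite{EF}. We include its proof, which uses the filtration method of \cite{FW} and of Corvaja and Zannier \cite{CZ}.

\begin{lemma}\label{le:hyper}
Let $Z\subset\PP^r$ be closed of dimension at most $j$, let $\lambda$ be a linear form over $\bar k$, and let $\varepsilon>0$. Only finitely many $y\in Z(k)$ satisfy
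\[
0<\frac{\|\lambda(y)\|_v}{\|y\|_v}\leqslant H(y)^{-(j+1+\varepsilon)} .
\]
\end{lemma}

\begin{proof}
Suppose that there are infinitely many solutions. Replace $Z$ by a positive-dimensional irreducible component of their Zariski closure over $\bar k$, and replace $j$ by $\dim Z$. The solutions are now dense in $Z$. Hence $Z$ is defined over $k$ and geometrically integral, and $\lambda$ does not vanish identically on it.

Let $R$ be the homogeneous coordinate ring of $Z$ and put $h(m)=\dim R_m$. The space $R_m\otimes\bar k$ is filtered by the subspaces $\lambda^i(R_{m-i}\otimes\bar k)$, which have dimension $h(m-i)$. Choose a basis $(g_u)$ adapted to this filtration, and let $i_u$ be the largest $i$ such that $g_u$ lies in the $i$-th subspace. For large $m$ the function $h(m)$ is a polynomial of degree $j$, so
\[
\sum_u i_u=\sum_{i=1}^m h(m-i)\sim\frac{m\,h(m)}{j+1}\qquad(m\to\infty).
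\]
Fix $m$ such that $(j+1+\varepsilon)\sum_ui_u>m\,h(m)$.

A $k$-basis of $R_m$ defines an embedding $\Phi:Z\to\PP^{h(m)-1}$ whose image lies in no hyperplane. We have $\|\Phi(y)\|_v\asymp\|y\|_v^m$ and $H(\Phi(y))\asymp H(y)^m$. The $g_u$ are independent linear forms in the coordinates of $\Phi$, and every solution $y$ satisfies
\[
\prod_u\frac{\|g_u(y)\|_v}{\|\Phi(y)\|_v}
\ll\Bigl(\frac{\|\lambda(y)\|_v}{\|y\|_v}\Bigr)^{\sum_u i_u}
\ll H(\Phi(y))^{-h(m)-\varepsilon'}
\]
with a fixed $\varepsilon'>0$. By \eqref{eq:subspace}, the points $\Phi(y)$ lie in finitely many hyperplanes. This contradicts their density in $\Phi(Z)$.
\end{proof}

\subsection{Approximating an algebraic point}

In this subsection, constants are taken with respect to $\mathcal O(1)$. Part (i) below is Dirichlet's theorem, and the optimality of the value $1-1/s$ is classical; see the introduction of \cite{MR1}.

\begin{propo}\label{pr:alg}
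Let $K\subset k_v$ be an extension of $k$ of degree $s\geqslant2$. Let $1=\xi_0,\xi_1,\dots,\xi_{s-1}$ be a $k$-basis of $K$, and put $\xi=[\xi_0:\dots:\xi_{s-1}]\in\PP^{s-1}(k_v)$.
\begin{enumerate}
\item[(i)] Some sequence approximating $\xi$ has constant at most $1-1/s$.
\item[(ii)] A sequence approximating $\xi$ inside a closed subset of dimension at most $j$ has constant at least
\[
c(s,j)=1-\frac{j}{(j+1)(s-1)} .
\]
\item[(iii)] A sequence approximating $\xi$ inside a curve has constant at least $(s-1)/2$.
\end{enumerate}
\end{propo}

Since $s(s-2)<(s-1)^2$, we have
\begin{equation}\label{eq:c}
c(s,s-1)=1-\frac1s<1-\frac{s-2}{(s-1)^2}=c(s,s-2).
\end{equation}

\begin{proof}
(i) Apply Minkowski's theorem to the lattice $k^s$ in the adelic space $\mathbb A_k^s$. It gives a constant $C$ such that, for every $R\geqslant1$, some $y\in k^s\setminus\{0\}$ satisfies
\[
\|y\|_w\leqslant1\ \ (w\neq v),\qquad \|y_0\|_v\leqslant R,\qquad
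\|y_i-\xi_iy_0\|_v\leqslant CR^{-1/(s-1)}\ \ (1\leqslant i<s).
\]
Then $1\leqslant H(y)\leqslant\|y\|_v\ll R$. For large $R$ it follows that $\|y_0\|_v\asymp\|y\|_v$, and hence
\[
d(\xi,y)\ll\frac{R^{-1/(s-1)}}{\|y\|_v}\ll H(y)^{-s/(s-1)} .
\]
The middle term tends to $0$ as $R\to\infty$. Since $\xi$ is not rational, we obtain infinitely many distinct points.

(ii) Identify $K$ with $k^s$ by $z\mapsto(\Tr_{K/k}(z\xi_i))_i$, so that $\PP^{s-1}(k)=K^*/k^*$. We write $\|z\|_w$ and $H(z)$ for the norm and the height of this vector. Let $\sigma_1,\dots,\sigma_s$ be the $k$-embeddings of $K$ in $\bar k$, where $\sigma_1$ is the inclusion, and put $z_r=\sigma_r(z)$. The vector attached to $z$ is $\sum_rz_r\,\sigma_r(\xi)$. Thus $z_1,\dots,z_s$ are linear coordinates over $\bar k$ in which the conjugates of $\xi$ are the coordinate points, and $\xi=[1:0:\dots:0]$. For $z$ near $\xi$ we have
\[
\|z\|_v\asymp\|z_1\|_v,\qquad d(\xi,z)\asymp\delta:=\max_{r\geqslant2}\frac{\|z_r\|_v}{\|z_1\|_v}\leqslant 1 .
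\]

Consider the Cremona transformation
\[
z\longmapsto z^\sharp=N_{K/k}(z)/z,\qquad z_r^\sharp=\prod_{r'\neq r}z_{r'} .
\]
It is given by forms of degree $s-1$ over $k$. It is an involution of the open set $\{N_{K/k}\neq0\}$, which contains all of $\PP^{s-1}(k)$. At each place $w\neq v$ we have $\|z^\sharp\|_w\leqslant C_w\|z\|_w^{s-1}$, where $C_w=1$ for almost all $w$. Each $z_r^\sharp$ has at least $s-2$ factors among $z_2,\dots,z_s$, so $\|z^\sharp\|_v\ll\|z\|_v^{s-1}\delta^{s-2}$. Therefore
\begin{equation}\label{eq:crem1}
H(z^\sharp)\ll H(z)^{s-1}\delta^{s-2}.
\end{equation}
Moreover $z_1^\sharp/z_2^\sharp=z_2/z_1$, so that
\begin{equation}\label{eq:crem2}
0<\frac{\|z_1^\sharp\|_v}{\|z^\sharp\|_v}\ll\delta .
\end{equation}

Now let $z$ run through the given sequence. The points $z^\sharp$ are distinct and lie in a closed subset of dimension at most $j$. Fix $\varepsilon>0$ and apply Lemma \ref{le:hyper} to them, with $\lambda$ the first coordinate $z\mapsto z_1$. Together with \eqref{eq:crem2} and \eqref{eq:crem1}, it gives
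\[
\delta^{-1/(j+1+\varepsilon)}\ll H(z^\sharp)\ll H(z)^{s-1}\delta^{s-2}
\]
for all but finitely many terms. The constant of the sequence is thus at least
\[
\frac1{s-1}\Bigl(s-2+\frac1{j+1+\varepsilon}\Bigr),
\]
and this tends to $c(s,j)$ as $\varepsilon\to0$.

(iii) After extraction, the sequence lies on a geometrically integral curve $C$ defined over $k$. This curve passes through $\xi$, and hence through all its conjugates with the same multiplicity. The hyperplane $z_1=0$ contains $s-1$ of the conjugates and does not contain $\xi$. By B\'ezout's theorem, $\deg C\geqslant(s-1)\mult_\xi C$.

By \cite[Theorem 6.3]{MR1}, the approximation constant of an algebraic point on a polarised projective variety, singular or not, is at least half its Seshadri constant. On $C$ the Seshadri constant at $\xi$ is $\deg C/\mult_\xi C\geqslant s-1$.
\end{proof}

\section{The proof of Theorem \ref{th:const}}\label{s:const}

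\subsection{Coordinates and heights}

Let $T$ be a split torus with character lattice $M$. For $t\in T(k)$, extend the map $m\mapsto\log\|t^m\|_w$ linearly to $M_\RR$. For a polytope $P\subset M_\RR$ put
\begin{equation}\label{eq:HP}
H_P(t)=\prod_w\max_{m\in P}\|t^m\|_w\geqslant1 .
\end{equation}
A lattice polytope $P$ of full dimension defines a polarised toric variety $(X_P,L_P)$, and the characters in $P$ generate $L_P$; see \cite[Chapter 6]{CLS}. Hence $H_P$ is the restriction to $T(k)$ of a height attached to $L_P$. A sequence approximating $e$ eventually lies in $T(k)$, so $H_P$ determines all the constants of $(X_P,L_P)$ at $e$.

For $X_\ell$ with its anticanonical bundle, the lattice and the polytope are
\[
M=\Bigl\{(m_0,\dots,m_{\ell-1})\in\ZZ^{\ell}:\sum_i m_i=0,\ \sum_i im_i\equiv0\bmod\ell\Bigr\},
\quad
\Delta=\{m\in M_\RR: m_i\geqslant-1\text{ for all } i\}.
\]
The vertices of $\Delta$ are the characters $y_i^\ell/(y_0\cdots y_{\ell-1})$. They belong to $M$ because $\ell$ is odd. Let $\pi:\PP^{\ell-1}\to X_\ell$ be the quotient map. If $t=\pi(y)\in T(k)$ with $y\in\PP^{\ell-1}(\bar k)$, then
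\begin{equation}\label{eq:height}
H_\Delta(t)=H([y_0^\ell:\dots:y_{\ell-1}^\ell]).
\end{equation}
The map $\pi$ is \'etale above $T$, and its fibre above $e$ consists of the points
\[
\xi_\zeta=[1:\zeta:\dots:\zeta^{\ell-1}],\qquad\zeta^\ell=1 .
\]

The characters $a=(y_1/y_0)^\ell$ and $x_i=y_iy_0^{i-1}/y_1^i$, for $2\leqslant i<\ell$, form a basis of $M$. We use them as coordinates on $T$ and set $x_0=x_1=1$. The preimages of the point $(a,x_2,\dots,x_{\ell-1})$ are then
\begin{equation}\label{eq:fibre}
[x_0:x_1\theta:\dots:x_{\ell-1}\theta^{\ell-1}],\qquad\theta^\ell=a .
\end{equation}

For $\zeta\in\mu_\ell(k_v)$, let $\Lambda_\zeta$ be the smallest linear subspace defined over $k$ that contains $\xi_\zeta$. If $\zeta\in k$, it is a point. Otherwise $\zeta$ has degree $s\geqslant2$ over $k$. Writing $\zeta^i=\sum_{r<s}b_{ir}\zeta^r$ with $b_{ir}\in k$, we see that $\Lambda_\zeta$ is then given by the equations $y_i=\sum_{r<s}b_{ir}y_r$. So the first $s$ coordinates identify $\Lambda_\zeta$ with $\PP^{s-1}$ and $\xi_\zeta$ with $[1:\zeta:\dots:\zeta^{s-1}]$, and Proposition \ref{pr:alg} applies.

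\subsection{Lower bounds}

Consider the normalised circulant determinant
\[
f=\frac{1}{y_0\cdots y_{\ell-1}}\prod_{\omega^\ell=1}\bigl(y_0+\omega y_1+\dots+\omega^{\ell-1}y_{\ell-1}\bigr).
\]
It has degree $0$ and integer coefficients. The group $\mu_\ell$ permutes the linear factors and fixes the denominator. Hence $f$ is a Laurent polynomial on $T$ whose exponents lie in $\Delta\cap M$.

\begin{lemma}\label{le:liouville}
If $t\in T(k)$ is near $e$ and $f(t)\neq0$, then $d(e,t)^{\ell-1}H_\Delta(t)\gg1$.
\end{lemma}

\begin{proof}
The $\ell-1$ factors with $\omega\neq1$ vanish at $\xi_1$, and $\pi$ is \'etale there. So $f$ vanishes to order $\ell-1$ at $e$, and $\|f(t)\|_v\ll d(e,t)^{\ell-1}$. For $w\neq v$ we have $\|f(t)\|_w\leqslant C_w\max_{m\in\Delta}\|t^m\|_w$, with $C_w=1$ at the finite places. The factor at $v$ in \eqref{eq:HP} is at least $1$, since $0\in\Delta$. The product formula for $f(t)$ gives the result.
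\end{proof}

\begin{lemma}\label{le:lift}
If $t\in T(k)$ and $f(t)=0$, then $t\in\pi(\PP^{\ell-1}(k))$.
\end{lemma}

\begin{proof}
By \eqref{eq:fibre}, some $\ell$-th root $\theta$ of $a$ satisfies $\sum_{i<\ell}x_i\theta^i=0$. The $x_i$ lie in $k^*$, so $\theta$ has degree $r<\ell$ over $k$. Taking norms gives $a^r=N_{k(\theta)/k}(\theta)^\ell$. Since $r$ is prime to $\ell$, the element $a$ has an $\ell$-th root in $k$. For that root, the point \eqref{eq:fibre} is rational.
\end{proof}

\begin{propo}\label{pr:lower}
Let $(t_\nu)$ be a sequence approximating $e$ on $X_\ell$, with constant $\gamma<\ell-1$. Then $s\geqslant2$. If the sequence lies in a closed subset of dimension at most $j$, then $\gamma\geqslant\ell\,c(s,\min(j,s-1))$. If it lies on a curve, then $s=2$.
\end{propo}

\begin{proof}
By Lemma \ref{le:liouville}, we have $f(t_\nu)=0$ for large $\nu$. By Lemma \ref{le:lift}, we can write $t_\nu=\pi(y_\nu)$ with distinct points $y_\nu\in\PP^{\ell-1}(k)$. Since $\PP^{\ell-1}(k_v)$ is compact, we may assume that $(y_\nu)$ converges. Its limit is $\xi_\zeta$ for some $\zeta\in\mu_\ell(k_v)$. We have
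\[
d(e,t_\nu)\asymp d(\xi_\zeta,y_\nu),\qquad H_\Delta(t_\nu)=H(y_\nu)^\ell,
\]
so the constant of $(y_\nu)$ is at most $\gamma/\ell<1$.

Let $\lambda$ be a linear form over $k$ that vanishes at $\xi_\zeta$. If $\lambda(y_\nu)\neq0$, the product formula gives $d(\xi_\zeta,y_\nu)H(y_\nu)\gg1$. This can happen for only finitely many $\nu$. Hence $y_\nu\in\Lambda_\zeta$ for large $\nu$. In particular $\Lambda_\zeta$ is not a point, so $s\geqslant2$ and $\Lambda_\zeta\simeq\PP^{s-1}$.

Suppose that the $t_\nu$ lie in a closed subset $Z$ of dimension at most $j$. Since $\pi$ is finite, the $y_\nu$ lie in the set $\pi^{-1}(Z)\cap\Lambda_\zeta$, of dimension at most $\min(j,s-1)$. Proposition \ref{pr:alg}(ii) gives the stated bound. If $j=1$, Proposition \ref{pr:alg}(iii) gives $(s-1)/2\leqslant\gamma/\ell<1$, whence $s=2$.
\end{proof}

\subsection{Upper bounds}

We construct three sequences approximating $e$.

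\medskip\noindent\textbf{I. On a one-parameter subgroup.}
On the subgroup $x_2=\dots=x_{\ell-1}=1$, formulas \eqref{eq:height} and \eqref{eq:fibre} give $H_\Delta=H([1:a])^{\ell-1}$. The distance to $e$ is comparable to $\|a-1\|_v$. A rational point of $\PP^1$ has approximation constant $1$ by \cite[Lemma 2.13]{MR1}. So the closure $C$ of this subgroup satisfies $\alpha(e,C)=\ell-1$.

\medskip\noindent\textbf{II. On the image of a linear space.}
Suppose that $s\geqslant2$, and let $\zeta\in k_v$ be a primitive $\ell$-th root of unity. Proposition \ref{pr:alg}(i) gives a sequence in $\Lambda_\zeta(k)$ approximating $\xi_\zeta$ with constant at most $1-1/s$. Near $\xi_\zeta$, the map $\pi$ is injective and preserves distances up to bounded factors. By \eqref{eq:height}, the image sequence has constant at most $\ell-\ell/s$. It lies on $\pi(\Lambda_\zeta)$, which has dimension $s-1$.

\medskip\noindent\textbf{III. A generic sequence.}
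By weak approximation, choose $b\in k^*$ that is an $\ell$-th power in $k_v$ and a uniformiser at some other finite place. Let $\theta\in k_v$ satisfy $\theta^\ell=b$. Then $k(\theta)$ has degree $\ell$ over $k$. The finite morphism
\[
\pi_b:\PP^{\ell-1}\to X_\ell,\qquad [y_i]\longmapsto\pi([\theta^iy_i]),
\]
is defined over $k$. It sends $\xi=[1:\theta^{-1}:\dots:\theta^{1-\ell}]$ to $e$ and is \'etale there. By \eqref{eq:height}, we have $H_\Delta(\pi_b(y))\asymp H(y)^\ell$.

Apply Proposition \ref{pr:alg} to $\xi$, with $\ell$ in place of $s$. Part (i) gives a sequence of constant at most $1-1/\ell$. By part (ii) and \eqref{eq:c}, each proper closed subset contains only finitely many of its terms. Its image under $\pi_b$ therefore eventually lies in any dense open subset of $X_\ell$, and it has constant at most $\ell-1$.

\begin{proof}[Proof of Theorem \ref{th:const}]
Lemma \ref{le:liouville} gives $\aess\geqslant\ell-1$, and sequence III gives the reverse inequality. This proves (a).

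If $s=1$, Proposition \ref{pr:lower} and sequence I give $\alpha=\ell-1$. Suppose that $s\geqslant2$. Then $\ell-\ell/s<\ell-1$, because $s<\ell$. Proposition \ref{pr:lower} and \eqref{eq:c} give $\alpha\geqslant\ell-\ell/s$, and sequence II attains this value. This proves (b).

Part (c) follows from the last assertion of Proposition \ref{pr:lower} and from sequence I. Part (d) follows from that proposition with $j=s-2$, together with \eqref{eq:c}.
\end{proof}

\subsection{A remark on the theorem of McKinnon and Satriano}\label{ss:remark}

In \cite{MS}, a point is called \emph{canonically bounded} if every Zariski dense sequence approximating it has anticanonical constant at least $\dim X$. The main theorem of that paper concerns such a point on a projective terminal $\QQ$-factorial split toric variety. It produces a rational curve whose constant is at most that of every Zariski dense sequence.

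By Lemma \ref{le:liouville}, the point $e\in X_\ell$ is canonically bounded. So the hypotheses of that theorem hold for $X_\ell$ unconditionally, and Theorem \ref{th:const} shows that Zariski density cannot be dropped from its conclusion.

On a smooth projective toric variety, Vojta's conjecture implies canonical boundedness (see \cite{MS} and its erratum). It therefore implies $\alpha=\alpha_{n-1}$ on smooth projective split toric varieties of dimension $n\geqslant2$. In this sense the inequality $\alpha<\alpha_{n-2}$ of Corollary \ref{cor} is the strongest failure that one can expect.

\section{Passage to smooth varieties}\label{s:smooth}

We write $\alpha(P)$ and $\alpha_j(P)$ for the constants at $e$ computed with the height $H_P$.

\begin{lemma}\label{le:stable}
Let $P,P'\subset M_\RR$ be polytopes with $aP\subset P'\subset bP$, where $0<a\leqslant b$. If $b\,\alpha(P)<a\,\alpha_j(P)$, then $\alpha(P')<\alpha_j(P')$.
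\end{lemma}

\begin{proof}
By \eqref{eq:HP}, we have $H_P^a\leqslant H_{P'}\leqslant H_P^b$ on $T(k)$. Therefore
\[
\alpha(P')\leqslant b\,\alpha(P)<a\,\alpha_j(P)\leqslant\alpha_j(P').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We first raise the dimension. Put $r=n-\ell+1$, and consider the torus $T\times\Gm^r$ with the polytope $P=\Delta\times[-\ell,\ell]^r$. The height is
\[
H_P(t,u)=H_\Delta(t)\prod_{i=1}^rH([1:u_i])^{2\ell}.
\]
Take a sequence approximating $e$. After extraction, either it lies in $T\times\{1\}$, or there is an index $i$ such that $u_i\neq1$ for all its terms. In the second case the distance to $e$ is $\gg\|u_i-1\|_v\gg H([1:u_i])^{-1}$, so the constant is at least $2\ell$. Since $\alpha_j(\Delta)\leqslant\ell-1$ for $j\geqslant1$, we conclude that $\alpha_j(P)=\alpha_j(\Delta)$ for all $j\geqslant 1$. Theorem \ref{th:const}(d) then gives
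\begin{equation}\label{eq:gap}
\alpha(P)<\alpha_{s-2}(P).
\end{equation}

Let $X_0$ be a projective split toric variety of dimension $n$, and identify its torus with $T\times\Gm^r$. The coarsest common refinement of the fans of $X_0$ and $X_P$ is the normal fan of a Minkowski sum of polytopes, so it is projective. By toric resolution of singularities \cite[Theorem 11.1.9]{CLS}, there is a smooth projective split toric variety $X$ with birational toric morphisms $X\to X_0$ and $\rho:X\to X_P$.

Choose an ample line bundle $A$ on $X$, and translate its lattice polytope $P_A$ so that it contains $0$. The origin is interior to $P$, so $P_A\subset cP$ for some $c>0$. For every integer $m\geqslant1$, the line bundle $L=\rho^*L_P^{\otimes m}\otimes A$ is ample. Its height on the torus is $H_P^mH_{P_A}=H_{mP+P_A}$, and
\[
mP\subset mP+P_A\subset(m+c)P .
\]
By \eqref{eq:gap}, we have $(m+c)\,\alpha(P)<m\,\alpha_{s-2}(P)$ for large $m$. Lemma \ref{le:stable} then gives $\alpha<\alpha_{s-2}$ for $(X,L)$.
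\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The hypothesis on $v$ ensures that $k_v$ contains all $\ell$-th roots of unity. Since $\ell$ is unramified in $k$, they generate an extension of degree $\ell-1$. Thus $s=\ell-1$, and Theorem \ref{th:main} applies with $n=\ell-1$.

Let $\ell_1,\dots,\ell_r\geqslant5$ be distinct primes that are unramified in $k$, and let $q$ be their product. Then $k(\mu_q)/k$ has Galois group $(\ZZ/q\ZZ)^*$. By Chebotarev's theorem, the finite places whose residue cardinality is not $1$ modulo any $\ell_i$ have density $\prod_i\bigl(1-\frac1{\ell_i-1}\bigr)$. This product can be made arbitrarily small.
\end{proof}

\section{A geometric interpretation}

At a rational point of the open orbit of $(X_P,L_P)$ one always has
\[
\epsilon\leqslant\alpha\leqslant\alpha_1\leqslant\operatorname{width}(P),
\]
where $\epsilon$ is the Seshadri constant and $\operatorname{width}(P)$ is the lattice width. The first inequality is the Liouville bound of \cite{MR2}, and the last comes from one-parameter subgroups. Conjecture \ref{conj} therefore holds at such a point whenever $\epsilon=\operatorname{width}(P)$. Ito \cite{It} has proved this equality for generalised permutohedra and for smooth toric Fano threefolds.

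On $X_\ell$, the gap between the two ends comes from the hypersurface $f=0$. It is the image of the hyperplane $\sum_iy_i=0$, and it has $\ell-1$ branches at $e$, one for each primitive $\ell$-th root of unity. Along one of these branches, approximating the rational point $e$ amounts to approximating a point of degree $s$, and an irrational point can be approximated better than a rational one.

For $s=2$ the best sequences lie on a curve with two conjugate branches, and the only effect is that $\alpha$ depends on $k$ and $v$. A dependence on the ground field was already observed on $\PP(4,7,13)$ in \cite{MS}. For $s\geqslant3$, Proposition \ref{pr:alg} shows that Dirichlet's exponent is reached only by sequences that are dense in the linear span of the $s$ conjugate points. At a real place we always have $s=1$, which is why the construction gives no counterexample there.

\section{Results for weighted projective spaces}

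Lemma \ref{le:stable} also allows us to deform $\Delta$ among simplices.

\begin{theo}\label{th:wps}
Suppose that $s\geqslant3$. There is a weighted projective space of dimension $n=\ell-1$ over $k$ on which $\alpha<\alpha_{s-2}\leqslant\alpha_1$, for every ample line bundle and at every rational point of the open orbit.
\end{theo}

\begin{proof}
Let $N$ be the lattice dual to $M$, and let $e_0,\dots,e_n\in N$ be the coordinate functions. By Theorem \ref{th:const}(d), we can fix $\eta\in(0,1)$ with $(1+\eta)\,\alpha(\Delta)<(1-\eta)\,\alpha_{s-2}(\Delta)$. There are open neighbourhoods $U_i$ of $e_i$ in $N_\RR$ such that, for all $e_i'\in U_i$, the set
\[
\Delta'=\{m\in M_\RR:\langle m,e_i'\rangle\geqslant-1\text{ for all }i\}
\]
is a simplex with $(1-\eta)\Delta\subset\Delta'\subset(1+\eta)\Delta$. Lemma \ref{le:stable} gives $\alpha(\Delta')<\alpha_{s-2}(\Delta')$.

A complete toric variety of dimension $n$ with $n+1$ rays is a weighted projective space as soon as the lattice points on its rays generate $N$; see \cite[Example 3.1.17]{CLS}. All its ample line bundles are proportional. It therefore suffices to find vectors $u_i\in N\cap\RR_{>0}U_i$ that generate $N$. Indeed, we can then take $e_i'\in U_i\cap\QQ_{>0}u_i$, and a multiple of $\Delta'$ is the required lattice polytope.

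We use the following observation. Let $q:N\to N'$ be a surjection onto a lattice of positive rank, and let $B$ be an open ball whose closure lies in $U_i$. Then every sufficiently long vector $y\in N'$ in the cone $\RR_{>0}\,q(B)$ lifts to $N\cap\RR_{>0}U_i$. To see this, write $y=q(\lambda b)$ with $b\in B$, so that $\lambda$ is large. The fibre of $q$ above $y$ contains a point of $N$ at bounded distance from $\lambda b$, and this point lies in $\lambda U_i$.

In a lattice of rank at least two, a cone with non-empty interior contains arbitrarily long primitive vectors. We can thus choose $u_1,\dots,u_{n-1}$ in turn, so that each $u_i$ is primitive in $N/\langle u_1,\dots,u_{i-1}\rangle$. The quotient $N/\langle u_1,\dots,u_{n-1}\rangle$ is then isomorphic to $\ZZ$. Using the observation twice more, choose $u_n$ and $u_0$ whose images in this quotient are, up to sign, two distinct large primes. The vectors $u_0,\dots,u_n$ generate $N$.
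\end{proof}

\end{document}
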